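\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cor}{cor}

\title{High Dimensional Expanders: List Decoding, Robust Cores, and Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Hopkins, Kaufman, and Lovett (SODA 2022) gave an algorithm for affine unique games on higher order random walks over the $k$-faces of a two-sided local-spectral expander. On instances of value $1-\eps$ it achieves value $\Omega(\eps^3\binom{k}{r}^{-2})$, where $r$ is the stripped threshold rank of the walk. Bafna and Minzer (CCC 2024) removed the dependence on $k$ and left non-affine games open.

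We give an algorithm for \emph{arbitrary} unique games on these walks that achieves value $\Omega(e^{-O(\eps r)})$. For fixed $k$, it runs in polynomial time with an absolute exponent. On walks of depth $\beta$, this improves the best known guarantee from $e^{-O(\sqrt{\eps}/\beta)}$ to $\Omega(e^{-O(\eps^2/\beta)})$. The value tends to $1$ once $\eps\ll\sqrt{\beta}$, whereas earlier algorithms needed $\eps=O(\beta)$ to reach a constant. On the complete complex we remove the dependence on the walk altogether: for fixed $k$ and alphabet, every 2-CSP on a Johnson graph has a polynomial time approximation scheme.
\end{abstract}

\section{Introduction}

Higher order random walks (HD-walks) on high dimensional expanders (HDX) \cite{KM,DK} generalize the Johnson graphs, and have become a natural testing ground for unique games algorithms. They have many small non-expanding sets and very large threshold rank, which defeats the standard spectral methods \cite{ABS,BRS}. On the other hand, their non-expanding sets are well understood: they come from links. A proof of the Unique Games Conjecture has now been announced \cite{OAI}, so an algorithm whose guarantee is independent of the alphabet should be expected to need structure of this kind. We ask how much the structure buys.

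Following work on the Johnson graphs \cite{BBKSS}, Bafna, Hopkins, Kaufman, and Lovett (BHKL) \cite{BHKL} showed that affine unique games on HD-walks are governed by the \emph{stripped threshold rank} (ST-rank), which counts the levels of the complex that carry a large eigenvalue. Bafna and Minzer \cite{BM} then made the guarantee independent of the dimension. Three limitations remained. Both algorithms need affine constraints, both lose at least a constant factor per level, and both have running times whose exponent grows with the dimension. We address all three.

\subsection{Contributions}

\paragraph{List Decoding on Links:} A unique game on an HD-walk can have a huge number of good assignments. We show that one short list of local objects accounts for all of them.

\begin{theorem}[List Decoding (informal)]
Given a unique game on an HD-walk of ST-rank $r$, one can efficiently list fractional assignments to links so that every good assignment has agreement $2^{-O(r)}$ with one of them. The agreement can be located inside any prescribed set of constant density.
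\end{theorem}

\paragraph{Playing Unique Games:} We use this list to shrink the alphabet to $2^{O(r)}$ labels on a non-expanding region. Rounding on the smaller alphabet costs only a factor $e^{-O(\eps)}$ per level.

\begin{theorem}[Unique Games on HD-Walks (informal)]
Given any unique game of value $1-\eps$ on an HD-walk of ST-rank $r$, one can efficiently find an assignment of value $\Omega(e^{-O(\eps r)})$.
\end{theorem}

\paragraph{The Johnson Scheme:} On the complete complex, even this loss can be avoided.

\begin{theorem}[2-CSPs on Johnson Graphs (informal)]
For fixed dimension and alphabet, the optimum of any 2-CSP on a Johnson graph can be attained up to an arbitrarily small additive error in polynomial time.
\end{theorem}

\section{Our Results}

Let $X$ be a two-sided $\gamma$-local-spectral expander, and $M$ an HD-walk on its $k$-faces (see Section~\ref{sec:prelims} for definitions). The spectrum of $M$ clusters around numbers $1=\lambda_0\ge\dots\ge\lambda_k$, and the ST-rank $R_\lambda(M)$ counts those that exceed $\lambda$. The main examples are the canonical and partial-swap walks of \emph{depth} $\beta$, which replace about a $\beta$ fraction of the vertices of a face and have $\lambda_i\le e^{-\beta i}$ \cite{BHKL}. We write $N=|X(k)|$, and $q$ for the alphabet size.

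\subsection{Playing Unique Games}

The main theorem of BHKL \cite[Theorem 10.1]{BHKL} takes an affine instance of value $1-\eps$, where $\eps<.01$. It finds an assignment of value $\Omega(\eps^3\binom kr^{-2})$ in time $N^{\widetilde O(\binom kr/\eps)}$, where $r=R_{1-32\eps}(M)$. Under the same hypotheses on $X$ and $M$, our Theorem~\ref{thm:main} allows arbitrary bijections as constraints and achieves value
\[
\Omega\left(\exp\left(-O\left(\eps\cdot R_{1-24\eps}(M)\right)\right)\right).
\]
For walks of depth $\beta$, the results compare as follows.

\begin{center}
\begin{tabular}{llll}
\toprule
 & Constraints & Value & Time\\
\midrule
BHKL \cite{BHKL} & affine & $\Omega\big(\eps^3\binom{k}{O(\eps/\beta)}^{-2}\big)$ & $N^{f(k,\eps)}$\\[3pt]
Bafna--Minzer \cite[Theorems 1.5, 1.8]{BM} & affine & $e^{-O(\sqrt\eps/\beta)}$ & $N^{f(k,\eps,q)}$\\[3pt]
Corollary~\ref{cor:depth} & arbitrary & $\Omega\big(e^{-O(\eps^2/\beta)}\big)$ & $2^{2^{O(k)}}\poly(N,q)$\\
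\bottomrule
\end{tabular}
\end{center}

Algorithms for expanders \cite{AKKSTV,MM} apply when $\eps=O(\beta)$. Corollary~\ref{cor:depth} gives constant value throughout the range $\eps=O(\sqrt\beta)$, and value $1-\widetilde O(\sqrt\eps+\eps/\sqrt\beta)$ for $\eps\ge2^{-k}$. The extension to non-affine games answers a question from \cite{BM} for HD-walks with completeness close to $1$.

\subsection{The Johnson Scheme and Remaining Questions}

Bafna and Minzer suggest that on Johnson graphs the guarantee must deteriorate as $\beta\to0$ \cite[Section 1.3]{BM}. Theorem~\ref{thm:ptas} shows that it need not, when the exponent of the running time may depend on $k$ and $q$ as it does in their work. We obtain value $\mathrm{OPT}-\delta$ for every $\delta>0$, at every depth and every completeness.

We do not know whether dependence on ST-rank is necessary on general HDX. We also do not treat Grassmann graphs, or small completeness on sparse complexes; \cite{BM} handles both for affine games. Finally, our running time is doubly exponential in $k$, so the improvement in time concerns fixed or slowly growing $k$.

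\section{Proof Overview}

\paragraph{List decoding.} Earlier work compares two solutions of an affine game by subtracting them, which makes no sense for general bijections. We instead compare one real solution $x$ with a pseudodistribution over \emph{partial} assignments. A minimax argument gives a single pseudodistribution whose agreement set with every good $x$ is non-expanding. By hypercontractivity, this set is dense in some link after a reweighting that depends on $x$. We cannot compute the reweighting. However, its effect is confined to a subspace of dimension $2^{O(k)}$, which we can search exhaustively.

\paragraph{From agreement to small alphabets.} A list element agrees with $x$ on only a $2^{-O(r)}$ fraction of its link. To obtain a non-expanding region, we let it diffuse along the constraints inside the link. The danger is that all of these paths soon cross a constraint violated by $x$. We rule this out by finding a \emph{robust core}: a large set from which the walk avoids violated constraints at an optimal rate, up to constants, whichever link it is confined to. List decoding places the agreement inside this core.

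\paragraph{Rounding and iteration.} Gaussian rounding on lists of size $L$ loses roughly $L^{-O(\eps)}$, which is the source of the exponent $\eps r$. We then delete the labeled region and repeat. The diffusion is reflected at deleted faces, so earlier rounding losses are never counted as violations of $x$.

\paragraph{The Johnson scheme.} Here we round the Sherali--Adams hierarchy one level of the complex at a time, imitating the Aldous--Hoover representation of exchangeable arrays.

\section*{Organization}

Sections~\ref{sec:related} and~\ref{sec:prelims} contain related work and background. Section~\ref{sec:hyper} proves the hypercontractive inequality, and Section~\ref{sec:list} the list decoding theorem. The main theorem is stated and proved in Section~\ref{sec:ug}, with one range of parameters deferred to Appendix~\ref{app:large}. Section~\ref{sec:johnson} treats the Johnson scheme.

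\section{Related Work}\label{sec:related}

\paragraph{Unique Games:} The plan of solving a game on links and patching the solutions is due to \cite{BBKSS,BHKL}. Combining it with global hypercontractivity and reweighting is due to \cite{BM}. Subspace enumeration comes from \cite{Kolla,ABS}, and extracting a sparse non-expanding function from a random walk comes from \cite{ABS}. Our rounding lemma is a variant of the algorithm of Charikar, Makarychev, and Makarychev \cite{CMM}, followed by Cheeger's inequality in the form used in \cite{DS}. We have not seen the minimax step or the robust core elsewhere.

\paragraph{Hypercontractivity:} Global hypercontractivity was proved for product spaces in \cite{KLLM} and for HDX in \cite{BHKL2,GLL}. Bafna and Minzer \cite{BM} use sum-of-squares versions. Section~\ref{sec:hyper} adapts the coordinate-by-coordinate induction of \cite{KLLM}, and is included because we need a specific constant-degree statement.

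\paragraph{Dense CSPs:} For $k=1$, the algorithm of Section~\ref{sec:johnson} is the familiar conditioning method \cite{BRS,YZ}. For larger $k$ it follows the representation theorem of Aldous and Hoover \cite{Aldous,Hoover}; see \cite{DTV} for finite versions. Karpinski and Mark\'o \cite{KaMa} prove the closely related fact that dense hypergraph parameters defined by optimizing over colorings can be estimated by sampling. Our contribution there is the rounding algorithm and its consequence for Johnson graphs.

\section{Preliminaries and Notation}\label{sec:prelims}

\subsection{Local-Spectral Expanders and HD-Walks}

A weighted $d$-dimensional complex $X$ is a distribution over $d$-element sets. Taking a uniform $i$-element subset gives a distribution over the $i$-faces $X(i)$. The link graph of $\tau\in X(i)$, for $i\le d-2$, has edges obtained by drawing a top face containing $\tau$ and then two distinct vertices of that face outside $\tau$. The complex is a \emph{two-sided $\gamma$-local-spectral expander} if the non-trivial eigenvalues of all link graphs lie in $[-\gamma,\gamma]$.

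Fix $1\le k<d$, and let $V=X(k)$ with its distribution $\mu$. We write $X_\tau$ for the set of $k$-faces containing $\tau$, and $\E_\tau$ for expectation over $\mu$ conditioned on $X_\tau$.

A \emph{pure walk} on $V$ is a sequence of steps that each add or delete a random vertex. For example, $K_j$ keeps $j$ random vertices and resamples the others. An \emph{HD-walk} $M$ is an affine combination of pure walks that is self-adjoint and has non-negative entries. Its weight $w(M)$ is the absolute sum of the coefficients, and its height $h(M)$ is the largest number of deletions in a term. It is \emph{complete} if the same combination is a walk on arbitrarily large complete complexes.

We use the following facts from \cite[Corollary 7.6, proof of Proposition 7.11, Lemma 8.3]{BHKL}. For $\gamma\le2^{-\Omega(k)}$ there is a decomposition $L_2(V)=V^0\oplus\dots\oplus V^k$ such that:
\begin{enumerate}
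\item The components of any $f$ have norm at most $2\|f\|$.
\item Every HD-walk $M$ has numbers $\lambda_i$, depending only on its coefficients, such that $\|Mf-\lambda_if\|\le w(M)2^{O(k+h(M))}\gamma\|f\|$ for $f\in V^i$. For $K_j$ these numbers are $\binom ji/\binom ki$.
\item If $M$ is complete, then $\lambda_i=\sum_jp_j\binom ji/\binom ki$ for some probability vector $p$.
\end{enumerate}
Summing over components, a complete walk satisfies
\begin{equation}\label{eq:close}
\|M-M^\circ\|\le\zeta,\qquad\text{where } M^\circ=\sum_jp_jK_j\text{ and }\zeta=w(M)2^{O(k+h(M))}\gamma .
\end{equation}
This is the only property of $M$ we need. Note that $\lambda_i$ is the probability that $M^\circ$ keeps $i$ given vertices, so it is non-increasing in $i$. We define $R_\lambda(M)=|\{0\le i\le k:\lambda_i>\lambda\}|$. BHKL use the true eigenvalues near each $\lambda_i$, which only moves the threshold by the width of a strip.

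\begin{lemma}\label{lem:exit}
For $\tau\in X(i)$, we have $\E_\tau\big[(M(T,V\setminus X_\tau)-(1-\lambda_i))_+\big]\le\zeta$.
\end{lemma}
\begin{proof}
On $X_\tau$ we have $M^\circ\one_{X_\tau}\ge\lambda_i$. By Cauchy--Schwarz, $\E_\tau|(M-M^\circ)\one_{X_\tau}|\le\zeta$.
\end{proof}

Let $\Omega$ be the space of $k$-faces with a uniformly random ordering, and view functions on $V$ as functions on $\Omega$. For $J\subseteq[k]$, let $P_J$ be conditional expectation given the coordinates in $J$. On functions on $V$, the walk $K_j$ is the average of $P_J$ over $|J|=j$. These projections nearly commute (cf.\ \cite{DD,GLL}).

\begin{lemma}\label{lem:commute}
For all $I,J\subseteq[k]$, we have $\|P_IP_J-P_{I\cap J}\|\le k^2\gamma$.
\end{lemma}
\begin{proof}
Let $e(a,b)$ be the largest error when $|I\setminus J|=a$ and $|J\setminus I|=b$. It vanishes if $ab=0$, and taking adjoints shows that it is symmetric. If $a=b=1$, then given the coordinates in $I\cap J$, the other two coordinates form a random edge of a link graph. Hence $e(1,1)\le\gamma$. If $a\ge2$, let $I'$ be $I$ with one element of $I\setminus J$ removed. Since $P_IP_J=(P_IP_{I'\cup J})P_J$, we get $e(a,b)\le e(1,b)+e(a-1,b)$. Thus $e(a,b)\le ab\gamma$.
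\end{proof}

\subsection{Unique Games and Pseudoexpectations}

A \emph{unique game} $\mathcal I$ over $M$ with alphabet $\Sigma$, $|\Sigma|=q$, is a distribution over constraints $(T,T',\pi)$. Here $T\sim\mu$, $T'\sim M(T,\cdot)$, and $\pi$ is a permutation of $\Sigma$. The distribution is invariant under $(T,T',\pi)\mapsto(T',T,\pi^{-1})$. The value of $x\in\Sigma^V$ is $\Pr[x_{T'}=\pi(x_T)]$. We write $|\mathcal I|\ge\max(N,q)$ for the input size. Algorithms are also given $\eps$ and the $\lambda_i$.

Partial assignments are described by variables $Y_{T,a}$ with the axioms $Y_{T,a}^2=Y_{T,a}$ and $Y_{T,a}Y_{T,b}=0$ for $a\ne b$. Let $\mathcal K$ be the set of degree-$12$ \emph{pseudoexpectations}. These are the linear functionals $\pE$ on polynomials of degree at most $12$ that respect the axioms, are non-negative on squares, and have $\pE1=1$. A product of at most six factors of the form $Y_{T,a}$, $1-Y_{T,a}$ or $1-\sum_aY_{T,a}$ equals its own square, so it has non-negative pseudoexpectation. In particular, if $p$ is a monomial of degree at most six and $Y_{T,a}$ divides $p$, then
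\begin{equation}\label{eq:monomial}
0\le\pE p\le\pE Y_{T,a}\le1 .
\end{equation}
As usual, we treat semidefinite programs and eigenvector computations as exact.

Through Section~\ref{sec:ug} we make the standing assumption
\begin{equation}\label{eq:standing}
10^{-6}2^{-k}\le\eps<.01\qquad\text{and}\qquad\gamma,\zeta\le2^{-C_0k},
\end{equation}
where $C_0$ is a sufficiently large absolute constant. Thus $\gamma$ and $\zeta$ are smaller than any fixed power of $\eps2^{-k}$ that appears below.

\section{Hypercontractivity for Pseudoexpectations}\label{sec:hyper}

Fix $\pE\in\mathcal K$. For a polynomial-valued function $A$ on $\Omega$, write $\bE A=\pE\,\E_\omega A(\omega)$. Since $\pE$ defines a semi-inner product on polynomials of degree at most six, for such $A,B$ and any operator $\Delta$ on $L_2(\Omega)$ we have
\begin{equation}\label{eq:cs}
|\bE[A\cdot\Delta B]|\le\|\Delta\|\sqrt{\bE A^2\;\bE B^2}.
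\end{equation}
Call $g$ a \emph{Boolean pseudo-function} if each $g(T)$ is either $0$ or one of the variables $Y_{T,a}$. Define
\[
g_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}P_Jg,\qquad g^{\le\ell}=\sum_{|I|\le\ell}g_I,\qquad g^{>\ell}=g-g^{\le\ell}.
\]
Then $g_I$ depends only on the coordinates in $I$, and $P_Jg=\sum_{I\subseteq J}g_I$.

\begin{theorem}\label{thm:hyper}
For every Boolean pseudo-function $g$ and $0\le\ell\le k$,
\[
\bE(g^{\le\ell})^4\le64^\ell\sum_{|I|\le\ell}\sum_{J\subseteq I}\bE[g_I^2\,P_Jg]+2^{O(k)}\gamma\,\bE g .
\]
\end{theorem}

We first handle all error terms at once. A \emph{term} is an expression built from $g$ by taking products and applying operators $P_J$. Its degree is the number of occurrences of $g$.

\begin{lemma}\label{lem:subst}
In a term $A$ of degree at most four, replacing a subexpression $P_IP_JB$ by $P_{I\cap J}B$ changes $\bE A$ by at most $k^2\gamma\,\bE g$.
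\end{lemma}
\begin{proof}
If $B$ contains every occurrence of $g$, nothing changes, since each $P_J$ preserves means. Otherwise, move the outer operators across by self-adjointness. The change becomes $\bE[B'\cdot(P_IP_J-P_{I\cap J})B]$, where $B$ and $B'$ are terms of degree between one and three. The square of such a term is an average of products $g(\omega_1)\cdots g(\omega_s)$ with $s\le6$, in which $\omega_1$ has the stationary distribution. So $\bE B^2,\bE B'^2\le\bE g$ by \eqref{eq:monomial}. Now apply \eqref{eq:cs} and Lemma~\ref{lem:commute}.
\end{proof}

Every expression below expands into $2^{O(k)}$ terms with coefficients of size $2^{O(k)}$. Hence a formal consequence of $P_IP_J=P_{I\cap J}$ may be used under $\bE$ at a cost of $2^{O(k)}\gamma\,\bE g$. We mark such steps by $\approx$ and $\lesssim$. For example,
\begin{equation}\label{eq:orth}
P_Jg_I\approx0\ \text{ if }I\not\subseteq J,\qquad\quad P_J(g_Ig_{I'})\approx0\ \text{ if }I\ne I'\text{ and }J\subseteq I\cap I'.
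\end{equation}
The first follows by cancellation in the definition of $g_I$. For the second, assume $I\not\subseteq I'$ and write $P_J(g_Ig_{I'})=P_J(g_{I'}P_{I'}g_I)$. The case $J=\emptyset$ says that the $g_I$ are approximately orthogonal.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
For $0\le i\le k$ and $J\subseteq[i]$, define
\[
G_{J,i}=\sum_{I\supseteq J,\ |I|\le\ell}2^{|I\cap[i]|}g_I,\qquad\Phi_i(J)=\bE\big(P_{J\cup\{i+1,\dots,k\}}G_{J,i}^2\big)^2 .
\]
Note that $\Phi_0(\emptyset)=\bE(g^{\le\ell})^4$. We claim that for $J\subseteq[i-1]$,
\begin{equation}\label{eq:step}
\Phi_{i-1}(J)\lesssim\Phi_i(J)+\Phi_i(J\cup\{i\}).
\end{equation}
Write $G_{J,i}=a+b$, where $b=G_{J\cup\{i\},i}$ collects the sets containing $i$. Then $G_{J,i-1}=a+b/2$. Put $Q=P_{J\cup\{i,\dots,k\}}$, and let $u=Qa^2$, $v=Q(ab)$ and $z=Qb^2$. The polynomials $u$, $z$, $uz-v^2$ and $v^2+z^2-2vz$ are sums of squares. Therefore
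\[
\Phi_{i-1}(J)=\bE(u+v+z/4)^2\le\bE[u^2+2uv+2uz]+\bE z^2 ,
\]
and the last summand is $\Phi_i(J\cup\{i\})$.

Now put $Q'=P_{J\cup\{i+1,\dots,k\}}$ and $E=P_{[k]\setminus\{i\}}$. Since $a$ does not depend on coordinate $i$, we have $u=QEa^2\approx Q'a^2$. Also $Q'(ab)=Q'(a\,Eb)\approx0$ by \eqref{eq:orth}. As $Q'a^2$ is fixed by both $Q$ and $Q'$,
\[
\bE[u^2+2uv+2uz]\approx\bE\big[(Q'a^2)^2+2\,Q'a^2\cdot Q'b^2\big]\le\bE(Q'a^2+Q'b^2)^2\approx\Phi_i(J).
\]
This proves \eqref{eq:step}. Iterating gives $\bE(g^{\le\ell})^4\lesssim\sum_{|J|\le\ell}\Phi_k(J)$.

Let $W_J=\sum_{I\supseteq J,|I|\le\ell}P_Jg_I^2$. By \eqref{eq:orth}, $\Phi_k(J)\lesssim16^\ell\,\bE W_J^2$. By inclusion--exclusion, $\sum_{I\supseteq J}g_I=\sum_{S\subseteq J}(-1)^{|S|}P_{[k]\setminus S}\,g$. Hence
\[
W_J\le\sum_{I\supseteq J}P_Jg_I^2\approx P_J\Big(\sum_{I\supseteq J}g_I\Big)^2\le2^{|J|}\sum_{S\subseteq J}P_JP_{[k]\setminus S}\,g\approx2^{|J|}\sum_{J'\subseteq J}P_{J'}g .
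\]
The second inequality uses Cauchy--Schwarz, Jensen, and $g^2=g$. Both inequalities hold by sums of squares, so we may multiply them by $W_J$. Since $P_{J'}g$ depends only on coordinates in $J$, this gives
\[
\bE W_J^2\lesssim2^\ell\sum_{J'\subseteq J}\ \sum_{I\supseteq J,\,|I|\le\ell}\bE[g_I^2\,P_{J'}g].
\]
The summands are non-negative, and each pair $J'\subseteq I$ arises from at most $2^\ell$ sets $J$.
\end{proof}

\section{List Decoding Unique Games}\label{sec:list}

A \emph{candidate} is a pair $(\tau,u)$, where $\tau$ is a face and $u:X_\tau\times\Sigma\to[0,1]$ satisfies $\sum_au(T,a)\le1$ for every $T$.

\begin{theorem}[List Decoding]\label{thm:list}
Let $\eps\le\eta\le1/2$, $\theta=8\eps/\eta$, and $r=R_{1-\theta}(M)$. In time $2^{2^{O(k)}}\poly(|\mathcal I|)$ one can compute a list of candidates with $|\tau|<r$ that has the following property. For every assignment $x$ of value at least $1-\eps$, and every $\C\subseteq V$ with $\mu(\C)\ge\eta$, some candidate satisfies
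\[
\E_\tau\big[\one_\C(T)\,u(T,x_T)\big]\ge\delta,\qquad\text{where }\delta=\eta^62^{-O(r)} .
\]
\end{theorem}

Given $x$ and $\C$, we define the \emph{agreement functions}
\[
f(T)=Y_{T,x_T},\qquad g(T)=\one_\C(T)\,Y_{T,x_T}.
\]
The first step is to find one pseudoexpectation under which $f$ is non-expanding for every good $x$.

\begin{lemma}\label{lem:minimax}
In polynomial time one can find $\pE\in\mathcal K$ such that, for all $x$ and $\C$ as in Theorem~\ref{thm:list},
\begin{equation}\label{eq:cover}
\bE[f\,(\Id-M)f]+\eps\,\bE f<\frac{5\eps}{\eta}\,\bE g .
\end{equation}
\end{lemma}
\begin{proof}
For $\pE\in\mathcal K$, let $y_{T,a}=\pE Y_{T,a}$. Let $b_{T,a}$ be the average of $\pE[Y_{T,a}(1-Y_{T',\pi(a)})]$ over a random constraint $(T,T',\pi)$ at $T$. Consider the following zero-sum game. We choose $\pE\in\mathcal K$. The adversary chooses $\pE'\in\mathcal K$, with corresponding $y',b'$, and numbers $c_{T,a}$, subject to
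\[
\E_T\sum_ab'_{T,a}\le\eps,\qquad0\le c\le y',\qquad\E_T\sum_ac_{T,a}\ge\eta .
\]
Our payoff is
\[
\E_T\sum_a\Big(\frac{5\eps}{\eta}\,yc-by'-yb'-\eps\,yy'\Big)_{T,a}.
\]
The payoff is bilinear, and both strategy sets are convex and compact.

We show that every adversary strategy has a response with positive payoff. Put $s=\eta/(10q)$ and $\bar y=\max(y',s)$. Draw a threshold $t\ge s$ with $\Pr[t\ge z]=s/z$ for $z\ge s$. Substitute $0$ for every variable with $\bar y_{T,a}>t$, apply $\pE'$, and average over $t$. This defines $\pE\in\mathcal K$ with $y=sy'/\bar y\le s$.

The terms $yb'$ and $\eps yy'$ then each contribute at most $s\eps$. Also $yc\ge s(c-s)$, because either $y=s$ or $c\le y'<s$. For the remaining term, take a constraint and abbreviate $(T,a)$ and $(T',\pi(a))$ by $1$ and $2$. Then
\[
y_1'\,\pE[Y_1(1-Y_2)]=\frac{sy_1'}{\bar y_1}\pE'[Y_1(1-Y_2)]+sy_1'\,\pE'[Y_1Y_2]\,\frac{(\bar y_2-\bar y_1)_+}{\bar y_1\bar y_2}.
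\]
The second summand is at most $s(y_2'-y_1')_+\le s\,\pE'[Y_2(1-Y_1)]$. By symmetry of the constraints, $by'$ contributes at most $2s\eps$. So the payoff is at least
\[
\frac{5\eps}{\eta}\,s(\eta-qs)-4s\eps=\frac{s\eps}{2}.
\]

By the minimax theorem, a single $\pE$ earns $s\eps/2$ against all adversaries. The worst-case payoff is a concave function of $\pE$ that is evaluated by a semidefinite program. The ellipsoid method therefore finds a $\pE$ whose worst-case payoff is positive.

Finally, let the adversary play evaluation at $x$, with $c_{T,a}=\one[T\in\C,\,a=x_T]$. The terms $yc$ and $yy'$ give $\bE g$ and $\bE f$. Consider $\pE[f(T)(1-f(T'))]$, whose average over constraints is $\bE[f(\Id-M)f]$. It is accounted for by $by'$ when $x$ satisfies the constraint, and is bounded by the contribution to $yb'$ otherwise. This gives \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
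Let $\ell=r-1$, $\delta_0=5^{-9}128^{-\ell}\eta^3$, and $\kappa=64^{-k}\delta_0^4$.

\medskip\noindent\textbf{The list.}
Compute $\pE$ from Lemma~\ref{lem:minimax}. Go over all faces $\tau$ with $|\tau|\le\ell$, and all variables $Y_0$ with $\pE Y_0>0$. Let $\pE_0[p]=\pE[Y_0p]/\pE Y_0$, which is a pseudoexpectation of degree $10$. Give functions on $X_\tau\times\Sigma$ the inner product $\ip{v}{v'}=\E_\tau\sum_av(T,a)v'(T,a)$.

The quadratic form $v\mapsto\pE_0\ip Yv^2$ is positive semidefinite, with trace $\pE_0\ip YY\le1$. Let $\mathcal W$ be the span of its eigenvectors with eigenvalue at least $\kappa$. Then $\dim\mathcal W\le1/\kappa=2^{O(k)}$. For each $e$ in a $1/2$-net of the unit sphere of $\mathcal W$, output $(\tau,u)$ with
\[
u(T,a)=\frac{e(T,a)^2}{1+\sum_be(T,b)^2}.
\]
This takes the stated time. For the analysis, fix $x$ and $\C$.

\medskip\noindent\textbf{Weight on low levels.}
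By \eqref{eq:orth}, $\bE[f(\Id-M^\circ)f]\approx\sum_I(1-\lambda_{|I|})\bE f_I^2$. We have $1-\lambda_i\ge\theta$ for $i>\ell$. So by \eqref{eq:close}, \eqref{eq:standing} and \eqref{eq:cover},
\[
\theta\,\bE(f^{>\ell})^2\le\bE[f(\Id-M)f]+\eps\,\bE f<\frac{5\eps}{\eta}\bE g .
\]
Thus $\bE(f^{>\ell})^2\le\frac58\bE g$. Also $\bE g>0$ and $\bE f\le\frac5\eta\bE g$. The map $g\mapsto g^{\le\ell}$ is self-adjoint and $gf=g$, so
\[
\bE[g^{\le\ell}f]=\bE g-\bE[g\,f^{>\ell}]\ge\big(1-\sqrt{5/8}\big)\bE g\ge\tfrac15\bE g .
\]
Since $f^2=f$, two applications of Cauchy--Schwarz give $\bE[g^{\le\ell}f]^4\le(\bE f)^3\,\bE(g^{\le\ell})^4$. Hence $\bE(g^{\le\ell})^4\ge5^{-7}\eta^3\,\bE g$.

\medskip\noindent\textbf{A dense link.}
Summing over pairs $J\subseteq I$ with $|I|\le\ell$, Theorem~\ref{thm:hyper} and approximate orthogonality give
\[
\sum\bE[g_I^2P_Jg]\ge\tfrac12\,5^{-7}64^{-\ell}\eta^3\,\bE g,\qquad\sum\big(\bE g_I^2+2^{-k}\bE P_Jg\big)\le3\cdot2^\ell\,\bE g .
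\]
So there are a pair $J\subseteq I$ and a point $\omega$ such that $\psi=g_I(\omega)^2$ and $\bar g=P_Jg(\omega)$ satisfy
\[
\pE[\psi\bar g]>\delta_0\,\pE\psi+2^{-k}\delta_0\,\pE\bar g .
\]
Here $\bar g=\E_\tau g$, where $\tau$ is the set of entries of $\omega$ in $J$. Combining this inequality with $\pE[\psi(\bar g-\delta_0)^2]\ge0$ gives
\[
\pE\big[\bar g\cdot(\psi\bar g-\delta_0\psi-2^{-k}\delta_0^2)\big]>0 .
\]
Expand the first factor $\bar g$ as an average. We find a variable $Y_0$, necessarily with $\pE Y_0>0$, such that
\begin{equation}\label{eq:anchor}
\pE_0[\psi\bar g]>\delta_0\,\pE_0\psi+2^{-k}\delta_0^2 .
\end{equation}

\medskip\noindent\textbf{Removing the reweighting.}
Take the space $\mathcal W$ built from this $\tau$ and $Y_0$. Let $z(T,a)=\one[T\in\C,\,a=x_T]$, so that $\bar g=\ip Yz$ and $\|z\|\le1$. Split $z=z^\parallel+z^\perp$ along $\mathcal W$.

The linear form $g_I(\omega)$ has coefficients of absolute sum at most $2^k$, so $\pE_0\psi^2\le16^k$. By Cauchy--Schwarz,
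\[
\pE_0[\psi\ip Y{z^\perp}]\le\sqrt{16^k\kappa}=2^{-k}\delta_0^2 .
\]
The vector $\pE_0[\psi Y]$ is non-negative, and its entries at each face sum to at most $\pE_0\psi$. Hence $\pE_0[\psi\ip Y{z^\parallel}]\le\|z^\parallel\|\,\pE_0\psi$. Comparing with \eqref{eq:anchor} gives $\|z^\parallel\|>\delta_0$.

Some $e$ in the net therefore has $\ip ez\ge\delta_0/2$. For the corresponding candidate, Cauchy--Schwarz gives
\[
\delta_0^2/4\le\E_\tau[\one_\C(T)u(T,x_T)]\cdot\E_\tau\Big[1+\sum_be(T,b)^2\Big]=2\,\E_\tau[\one_\C(T)u(T,x_T)].
\]
We may take $\delta=\delta_0^2/8$.
\end{proof}

\section{Playing Unique Games on HD-Walks}\label{sec:ug}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Let $X$ be a $d$-dimensional two-sided $\gamma$-local-spectral expander. Let $M$ be a complete HD-walk on $X(k)$, where $k<d$ and $\gamma\le w(M)^{-1}2^{-C(k+h(M))}$. Let $\mathcal I$ be any unique game over $M$ of value at least $1-\eps$, where $\eps\in(0,.01)$. In expected time $2^{2^{O(k)}}\poly(|\mathcal I|)$, the algorithm outputs an assignment $y$ such that:
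\begin{enumerate}
\item $\mathrm{val}(y)\ge C^{-1}\exp\big(-C\eps\,R_{1-24\eps}(M)\big)$.
\item If $\eps\ge2^{-k}$, then for every $m_0\in(0,1)$,
\[
\mathrm{val}(y)\ge1-m_0-C\sqrt{\eps\big(R_{1-16\eps/m_0}(M)+\ln(1/\eps)\big)} .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:depth}
Suppose in addition that $M$ is a canonical or partial-swap walk of depth $\beta>0$. Then $\mathrm{val}(y)\ge\Omega(e^{-O(\eps^2/\beta)})$. If $\eps\ge2^{-k}$ and $\alpha=\sqrt\eps+\eps/\sqrt\beta$ is at most $1/3$, then $\mathrm{val}(y)\ge1-O(\alpha\log(1/\alpha))$.
\end{corollary}

If $\eps<10^{-6}2^{-k}$, we raise $\eps$ to this value. Since the ST-rank is at most $k+1$, the first bound is then still an absolute constant. So \eqref{eq:standing} holds without loss of generality. If $\eps>10^{-6}$, the second bound is vacuous for large $C$, and the first is proved in Appendix~\ref{app:large}. From now on, assume $\eps\le10^{-6}$.

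\subsection{The Algorithm}

The algorithm maintains a set $U$ of unlabeled faces. For a real- or vector-valued function $F$ on $U\times\Sigma$, define the following expectations over a random constraint:
\[
\vol(F)=\E\Big[\one_{T,T'\in U}\sum_a\|F_{T,a}\|^2\Big],\qquad\cor(F)=\E\Big[\one_{T,T'\in U}\sum_a\ip{F_{T,a}}{F_{T',\pi(a)}}\Big].
\]
A \emph{piece} is a non-empty set $S\subseteq U$ together with a labeling of $S$, which we identify with its indicator function on $U\times\Sigma$. Then $\vol(S)=\Pr[T\in S,T'\in U]$, and $\cor(S)$ is the mass of satisfied constraints inside $S$. Put
\[
m_*=5\cdot10^5\eps,\qquad\Theta(m)=\frac\eps m\big(R_{1-16\eps/m}(M)+\ln(1/\eps)\big).
\]
Note that $m_*\le1/2$ and that $\Theta$ is non-increasing.

\begin{proposition}\label{prop:piece}
Suppose $m=\mu(U)\ge m_*$, and $M(T,U)\ge1/4$ for every $T\in U$. In expected time $2^{2^{O(k)}}\poly(|\mathcal I|)$ one can find a piece $S$ with
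\[
\frac{\cor(S)}{\vol(S)}\ge\max\Big\{\tfrac12e^{-C_1\Theta(m)},\ 1-\sqrt{C_1\Theta(m)}\Big\},
\]
where $C_1$ is an absolute constant.
\end{proposition}

\paragraph{Decode\&Peel:} Start with $U=V$, and repeat the following while $\mu(U)\ge m_*$.
\begin{enumerate}
\item If some $T\in U$ has $M(T,U)<1/4$, label it arbitrarily and delete it from $U$.
\item Otherwise, find a piece $S$ using Proposition~\ref{prop:piece}, fix its labels, and delete $S$ from $U$.
\end{enumerate}
Label the remaining faces arbitrarily.

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $N$ iterations, which gives the running time. Fix $m_0\in[m_*,1)$, and consider the iterations that begin with $\mu(U)\ge m_0$. Let $S_j$ be the pieces found in them, and put $\Lambda=\sum_j(\vol(S_j)-\cor(S_j))$.

We track the boundary $\partial=\Pr[T\in U,T'\notin U]$, which starts at $0$, and the mass of constraints inside $U$, which starts at $1$. Deleting $S_j$ raises $\partial$ by at most $\vol(S_j)-\cor(S_j)$, and removes mass at most $2\vol(S_j)-\cor(S_j)$. Deleting $T$ in Step 1 lowers $\partial$ by at least $\mu(T)/2$, and removes mass at most $\mu(T)/2$. So Step 1 removes total mass at most $\Lambda$. Less than $m_0$ remains at the end. Therefore
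\begin{equation}\label{eq:account}
\mathrm{val}(y)\ge\sum_j\cor(S_j)\ge1-m_0-3\Lambda .
\end{equation}

For the first bound, take $m_0=2/3$. Then \eqref{eq:account} implies $\sum_j\vol(S_j)\ge1/9$. Hence $\mathrm{val}(y)\ge\frac1{18}e^{-C_1\Theta(2/3)}$. This has the required form, because $\eps\ln(1/\eps)\le1$.

For the second bound, let $m_j$ be the value of $\mu(U)$ when $S_j$ is found. The intervals $(m_j-\mu(S_j),m_j]$ are disjoint, and $\vol(S_j)\le\mu(S_j)$. Therefore
\begin{equation}\label{eq:integral}
\Lambda\le\int_0^1\sqrt{C_1\Theta(\max\{m,m_0\})}\,dm\le2\sqrt{C_1\eps\big(R_{1-16\eps/m_0}(M)+\ln(1/\eps)\big)} .
\end{equation}
With \eqref{eq:account}, this proves the bound for $m_0\ge m_*$. For smaller $m_0$, use the bound at $m_*=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:depth}]
Since $\lambda_i\le e^{-\beta i}$, we have $R_{1-\theta}(M)\le1+2\theta/\beta$ for $\theta\le1/2$. This gives the first claim. It also gives
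\[
\sqrt{\Theta(m)}=O\left(\frac{\eps}{m\sqrt\beta}+\sqrt{\frac{\eps\ln(1/\eps)}m}\right).
\]
With $m_0=\max\{\alpha,m_*\}$, the integral in \eqref{eq:integral} is then $O(\alpha\log(1/\alpha))$. Now apply \eqref{eq:account}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:piece}}

The proof has three steps. We construct a robust core, use it to shrink the alphabet, and then round.

\begin{lemma}[Robust Core]\label{lem:core}
Let $A$ be a non-negative kernel on $U$ that is self-adjoint with respect to $\mu$. Suppose its row sums are at most $1$, and $\sum_{T,T'}\mu(T)A(T,T')\ge\mu(U)-\eps$. For every $\kappa\in(0,1)$ there is $\phi:U\to[0,1]$ such that $\mu\{\phi<1\}\le\eps/\kappa$ and
\[
\sum_{T'}A(T,T')\min\{\phi(T'),2\phi(T)\}\ge(1-\kappa)\phi(T)\qquad\text{for all }T\in U .
\]
\end{lemma}
\begin{proof}
Write $\mathcal N\phi(T)$ for the left-hand side. For each $n\ge1$, the map
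\[
\phi\mapsto\min\{1,(\mathcal N\phi+1/n)/(1-\kappa)\}
\]
is a continuous self-map of $[0,1]^U$. It has a fixed point $\phi_n$, which is strictly positive.

For every $\rho>0$ we have $\min\{\rho,2\}+\min\{1/\rho,2\}\ge2$. Pairing $(T,T')$ with $(T',T)$ therefore gives
\[
\sum_T\mu(T)\frac{\mathcal N\phi_n(T)}{\phi_n(T)}\ge\mu(U)-\eps .
\]
The ratio is at most $1-\kappa$ where $\phi_n<1$, and at most $1$ where $\phi_n=1$. So $\mu\{\phi_n<1\}\le\eps/\kappa$. Also $\mathcal N\phi_n+1/n\ge(1-\kappa)\phi_n$. Take a limit along a subsequence on which $\phi_n$ converges and the set $\{\phi_n=1\}$ is constant.
\end{proof}

The truncation at $2\phi(T)$ is what makes the core $\{\phi=1\}$ robust. Deleting transitions of total weight $\theta$ at $T$ lowers the left-hand side by at most $2\theta\phi(T)$.

A \emph{list system} of size $L$ allows at most $L$ labels at each face of $U$. It is \emph{$\nu$-good} if some non-zero $F:U\times\Sigma\to[0,\infty)$ is supported on allowed labels, uses at most one label per face, and has $\cor(F)\ge(1-\nu)\vol(F)$.

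\begin{lemma}[Alphabet Reduction]\label{lem:alphabet}
Under the hypotheses of Proposition~\ref{prop:piece}, put $\theta=16\eps/m$ and $r=R_{1-\theta}(M)$. In time $2^{2^{O(k)}}\poly(|\mathcal I|)$ one can compute a family of list systems of size $L=2^{O(r)}m^{-O(1)}$, one of which is $256\theta$-good.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:list} with $\eta=m/2$, and let $\delta$ be as in that theorem. Put $t=\lceil\ln(2/\delta)/\theta\rceil$ and $L=\lceil2(2/\delta)^5\rceil$. For each candidate $(\tau,u)$, let $u_0$ be the restriction of $u$ to $U\cap X_\tau$, and define
\[
u_{s+1}(T,a)=\tfrac12u_s(T,a)+\tfrac12\Big((1-M(T,U))\,u_s(T,a)+\E\big[\one_{T'\in U\cap X_\tau}\,u_s(T',\pi(a))\ \big|\ T\big]\Big).
\]
By induction, $\sum_au_s(T,a)\le1$. For each $s<t$, output the system that allows $a$ at $T\in U\cap X_\tau$ when $u_s(T,a)>1/L$, and allows nothing elsewhere. It has size at most $L$.

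Fix an assignment $x$ of value at least $1-\eps$. For $T,T'\in U$, let $A(T,T')$ be the probability that a constraint at $T$ leads to $T'$ and is satisfied by $x$. Add $1-M(T,U)$ to each diagonal entry. Lemma~\ref{lem:core} applies to $A$ with $\kappa=2\eps/m=\theta/8$. It gives a function $\phi$ whose core $\C=\{\phi=1\}$ has measure at least $m/2$. Take the candidate $(\tau,u)$ that Theorem~\ref{thm:list} provides for $x$ and $\C$.

Let $A_\tau$ be the restriction of $A$ to $U\cap X_\tau$, and put $B=(\Id+A_\tau)/2$, so that $0\preceq B\preceq\Id$. Norms and inner products below are taken under $\E_\tau$. Since $|\tau|<r$, we have $1-\lambda_{|\tau|}<\theta$. By Lemma~\ref{lem:exit}, the transitions leaving $X_\tau$ from $T$ have weight at most $\theta+\mathrm{err}(T)$, where $\mathrm{err}\ge0$ and $\E_\tau\mathrm{err}\le\zeta$. Lemma~\ref{lem:core} then gives $A_\tau\phi\ge(1-\kappa-2\theta)\phi-2\,\mathrm{err}$, and hence
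\[
B\phi\ge(1-2\theta)\phi-\mathrm{err}.
\]

Let $h_0(T)=\one_\C(T)u(T,x_T)$ and $h_s=B^sh_0$. By induction, $0\le h_s(T)\le u_s(T,x_T)\le1$. We have $\ip{h_0}\phi\ge\delta$ and $\ip{h_{s+1}}\phi\ge(1-2\theta)\ip{h_s}\phi-\zeta$. Note that $\ln(2/\delta)\le\theta t\le\frac54\ln(2/\delta)$, and that $t\zeta\le(\delta/2)^5$ by \eqref{eq:standing}. Therefore
\[
\|h_t\|\ge\ip{h_t}\phi\ge\delta e^{-3\theta t}-t\zeta\ge\tfrac\delta2e^{-3\theta t}\ge e^{-4\theta t}\ge(\delta/2)^5 .
\]
Since $\|h_0\|\le1$, some $s<t$ has $\|h_{s+1}\|\ge e^{-4\theta}\|h_s\|$. For this $s$ we have $\ip{h_s}{Bh_s}\ge\|Bh_s\|^2\ge(1-8\theta)\|h_s\|^2$, and so
\[
\ip{h_s}{(\Id-A_\tau)h_s}\le16\theta\|h_s\|^2 .
\]

Let $h=(h_s-1/L)_+$. As $\|h_s\|\ge\|h_t\|\ge2/L$, we have $\|h\|\ge\|h_s\|/2$. The form $\ip h{(\Id-A_\tau)h}$ is a non-negative combination of the squares $(h(T)-h(T'))^2$ and $h(T)^2$, so truncation does not increase it. It is therefore at most $64\theta\|h\|^2$.

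Finally, extend $h$ by zero and put $F_{T,a}=h(T)\one[a=x_T]$. This is supported on the list system built from $u_s$. By the definition of $A$, and since $M(T,U)\ge1/4$,
\[
\vol(F)-\cor(F)=\mu(X_\tau)\ip h{(\Id-A_\tau)h},\qquad\vol(F)\ge\tfrac14\mu(X_\tau)\|h\|^2 .
\]
So this system is $256\theta$-good.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
Let $0<\nu\le1/100$, and suppose $M(T,U)>0$ for all $T\in U$. Given a $\nu$-good list system of size $L$, one can find in expected time $\poly(|\mathcal I|,L/\nu)$ a piece $S$ with
\[
\cor(S)\ge\Big(1-\sqrt{1-(\nu/L)^{18\nu}}\Big)\vol(S).
\]
The algorithm starts with a semidefinite feasibility test, and succeeds on any list system that passes this test.
\end{lemma}
\begin{proof}
Search for vectors $z_{T,a}$ that vanish on labels that are not allowed, are orthogonal at each face, and satisfy $\vol(z)=1$ and $\cor(z)\ge1-\nu$. This semidefinite program is feasible when the system is $\nu$-good.

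Let $G$ be a standard Gaussian vector, and put $\sigma^2=4\ln(L/\nu)$. Define
\[
F_{T,a}=\|z_{T,a}\|\exp\big(\sigma\ip G{z_{T,a}}/\|z_{T,a}\|-\sigma^2\big),
\]
with $F_{T,a}=0$ when $z_{T,a}=0$. If two vectors $z_1,z_2$ form an angle $\varphi$, then
\[
\E[F_1F_2]=\|z_1\|\|z_2\|\,e^{-\sigma^2(1-\cos\varphi)}.
\]
In particular, $\E\vol(F)=1$. In $\cor$, the weights $\|z_1\|\|z_2\|$ have total mass between $1-\nu$ and $1$, and the weighted mean of $1-\cos\varphi$ is at most $2\nu$. By Jensen's inequality,
\[
\E\cor(F)\ge(1-\nu)\kappa_0,\qquad\text{where }\kappa_0=e^{-2\nu\sigma^2}=(\nu/L)^{8\nu}.
\]

Obtain $F'$ from $F$ by keeping only one largest entry at each face. Then $\sum_a(F-F')_{T,a}^2\le\sum_{a\ne b}F_{T,a}F_{T,b}$, so orthogonality gives $\E\vol(F-F')\le Le^{-\sigma^2}$. By Cauchy--Schwarz,
\[
\E[\cor(F)-\cor(F')]\le2\sqrt L\,e^{-\sigma^2/2}\le\nu\kappa_0 .
\]
Put $\kappa=(1-3\nu)\kappa_0\ge(\nu/L)^{9\nu}$, and $Z=\cor(F')-\kappa\vol(F')$. Then $\E Z\ge\nu\kappa_0$. Moreover $Z\le\vol(F)$, and $\E\vol(F)^2\le e^{4\sigma^2}$ by convexity. Hence $\Pr[Z>0]\ge\nu^2\kappa_0^2e^{-4\sigma^2}\ge(\nu/L)^{19}$. Resample $G$ until $Z>0$, and rescale so that $\vol(F')=1$.

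Label each face by its surviving entry, and let $h(T)$ be the value of that entry. Let $\chi$ indicate that a constraint lies inside $U$ and is satisfied. Put $\rho=\E[\chi\min\{h(T),h(T')\}^2]$. Then $\E[\chi\max\{h(T),h(T')\}^2]\le2-\rho$. By Cauchy--Schwarz, $\kappa^2\le\cor(F')^2\le\rho(2-\rho)$, so $\rho\ge1-\sqrt{1-\kappa^2}$.

The level sets $S_c=\{h^2>c\}$ satisfy $\int_0^\infty\vol(S_c)\,dc=1$ and $\int_0^\infty\cor(S_c)\,dc=\rho$. The best non-empty level set is the required piece.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
Put $\nu=256\theta=4096\eps/m$, which is at most $1/100$ because $m\ge m_*$. Compute the list systems of Lemma~\ref{lem:alphabet}, and round one that passes the test of Lemma~\ref{lem:round}. We have $18\nu\ln(L/\nu)\le C_1\Theta(m)$ for an absolute constant $C_1$. Finally, for all $v\ge0$,
\[
1-\sqrt{1-e^{-v}}\ge\max\{e^{-v}/2,\ 1-\sqrt v\}.\qedhere
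\]
\end{proof}

\section{Playing Unique Games on the Johnson Scheme}\label{sec:johnson}

Now let $V=\binom{[n]}k$ with $n\ge2k$. Let $M$ be any walk whose transition probabilities depend only on $|T\cap T'|$. This covers all Johnson graphs and all HD-walks on the complete complex. The constraints may be arbitrary predicates.

\begin{theorem}\label{thm:ptas}
Let $k,q\ge2$ and $\delta\in(0,1)$. There is $t=(2\log_2q/\delta)^{k^{O(k)}}$ such that, given any 2-CSP over $M$ with alphabet size $q$, one can find an assignment of expected value at least $\mathrm{OPT}-\delta$ in time $(n^tq^{t^k})^{O(1)}$.
\end{theorem}
\begin{proof}
Extend $T\cup T'$ uniformly to a set $W$ of size $2k$. By symmetry, $W$ is uniform. So the value of $x$ is $\E_W\Psi_W(x)$, where $\Psi_W\in[0,1]$ depends only on the labels of $k$-subsets of $W$.

\medskip\noindent\textbf{The relaxation.}
Set $\bar t_k=0$. For $j=k,\dots,1$, define
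\[
D_j=\big\lceil4^k(\bar t_j+1)^k\ln q/\delta^2\big\rceil,\qquad\bar t_{j-1}=\bar t_j+2kD_j .
\]
Let $t=\lceil8k(\bar t_0+4k)/\delta\rceil$, which has the stated size. If $n\le t$, use exhaustive search. Otherwise, solve the following linear program. For each $Z\subseteq[n]$ with $|Z|\le t$, it has a distribution over labelings of $\binom Zk$. These distributions must be consistent under restriction, and the objective is the expectation of $\Psi_W$, averaged over $W$. The optimum is at least $\mathrm{OPT}$. Entropies and conditional laws below refer to these local distributions.

\medskip\noindent\textbf{The rounding.}
Choose $d_j\in[D_j]$ uniformly and independently. Set $t_k=0$ and $t_{j-1}=t_j+2kd_j$. Choose a uniformly random chain $A_k\subseteq\dots\subseteq A_0\subseteq[n]$ with $|A_j|=t_j$. For $S\subseteq[n]\setminus A_0$ with $|S|\le k$, let $\xi_S$ be the tuple of labels of all $k$-sets $T$ with $S\subseteq T\subseteq S\cup A_{|S|}$. Write $\xi_{\subsetneq S}=(\xi_{S'})_{S'\subsetneq S}$.

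In order of increasing size, sample each $\xi_S$ from its conditional law given $\xi_{\subsetneq S}$, using fresh randomness. If the condition has probability zero, sample arbitrarily. When $|S|=k$, the tuple $\xi_S$ is just a label for $S$, and we output it. Sets that meet $A_0$ get arbitrary labels.

\medskip\noindent\textbf{The analysis.}
Let $W$ be a uniform $2k$-set disjoint from $A_0$, with its elements in random order. Order its subsets of size at most $k$ by a fixed rule $\prec$ that puts smaller sets first. Let $p$ be the law of $(\xi_S)_{S\subseteq W}$ under the local distribution, and $p'$ its law under the rounding. By the chain rule,
\begin{equation}\label{eq:kl}
D_{\mathrm{KL}}(p\,\|\,p')=\sum_{S}\big(H(\xi_S\mid\xi_{\subsetneq S})-H(\xi_S\mid\xi_{\prec S})\big).
\end{equation}
The term $S=\emptyset$ vanishes. Fix the positions in $W$ of a set $S$ of size $j\ge1$, and fix all $d_i$ with $i\ne j$. Let $\mathcal H(d_j)$ be the expectation of $H(\xi_S\mid\xi_{\subsetneq S})$ over $W$ and the chain. The same definition applies when $d_j=D_j+1$.

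Form a new chain by adding $W\setminus S$ and $j$ further random points to each of $A_0,\dots,A_{j-1}$. This does not change $\xi_S$. The new chain and $S$ have the distribution that defines $\mathcal H(d_j+1)$.

We claim that the new $\xi_{\subsetneq S}$ contains every label in the old $\xi_{\prec S}$. Indeed, let $T$ occur in $\xi_{S''}$ with $S''\prec S$. Then $S'=T\cap S=S''\cap S$ is a proper subset of $S$, and $|S'|\le|S''|$. So
\[
T\setminus S\subseteq(W\setminus S)\cup A_{|S''|}\subseteq(W\setminus S)\cup A_{|S'|},
\]
which means that $T$ occurs in the new $\xi_{S'}$.

Conditioning reduces entropy, so the term of $S$ in \eqref{eq:kl} has expectation at most $\mathcal H(d_j)-\mathcal H(d_j+1)$. Averaging over $d_j$ telescopes. Since $\xi_S$ consists of at most $(\bar t_j+1)^k$ labels, the average is at most $(\bar t_j+1)^k\ln q/D_j\le\delta^2/4^k$. There are at most $4^k$ terms, so the expected divergence is at most $\delta^2$.

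By Pinsker's inequality, the expected total variation distance between $p$ and $p'$ is at most $\delta/\sqrt2$. The marginal distribution of $W$ is uniform, so the rounded assignment has $\E\Psi_W\ge\mathrm{OPT}-\delta/\sqrt2$ for this $W$. Finally, a uniform $2k$-set chosen independently of the chain meets $A_0$ with probability at most $2k\bar t_0/n\le\delta/4$. The total loss is less than $\delta$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:main} for $10^{-6}<\eps<.01$}\label{app:large}

In this range it suffices to achieve value $2^{-O(r)}$, where $r=R_{1-24\eps}(M)$. Apply Theorem~\ref{thm:list} with $\eta=1/3$, so that $\theta=24\eps<1/4$ and $\delta=2^{-O(r)}$. Start with $U=V$.

For a candidate $(\tau,u)$ and $T\in U\cap X_\tau$, put
\[
u'(T,a)=\E\big[\one_{T'\in U\cap X_\tau}\,u(T',\pi(a))\ \big|\ T\big].
\]
Label the faces of $U\cap X_\tau$ independently, giving $T$ the label $a$ with probability at least $(u+u')(T,a)/2$. We claim that as long as $\mu(U)\ge.99$, some candidate satisfies constraints inside $U\cap X_\tau$ of expected mass at least $\delta^2\mu(X_\tau)/100$.

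Fix $x$ of value at least $1-\eps$. Call a constraint \emph{usable} if it lies inside $U$ and $x$ satisfies it. The unusable constraints have mass at most $.03$. So the set $\C$ of faces at which at least half of the constraints are usable has measure at least $.94$.

Take the candidate provided for $x$ and $\C$, and put $h(T)=\one_\C(T)u(T,x_T)$. Let $A$ be the kernel of usable constraints inside $X_\tau$. By Lemma~\ref{lem:exit},
\[
\E_\tau[Ah]=\E_\tau[h\cdot A\one]\ge(1/2-\theta)\delta-\zeta\ge\delta/5 .
\]
Since $u'(T,x_T)\ge Ah(T)$, a usable constraint from $T$ to $T'$ inside $X_\tau$ is satisfied with probability at least $h(T)\,Ah(T')/4$. The expected satisfied mass is therefore at least $\frac14\mu(X_\tau)\,\E_\tau[(Ah)^2]\ge\delta^2\mu(X_\tau)/100$, as claimed.

The algorithm finds such a candidate, fixes the labels by the method of conditional expectations, and deletes $X_\tau$ from $U$. It repeats until $\mu(U)<.99$. The links used have total measure at least $.01$, so the final value is at least $\delta^2/10^4=2^{-O(r)}$. \qed

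\end{document}
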